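\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\dd}{\mathfrak d}

\begin{document}

\title{Hearing a product of two round spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Is a compact Hermitian symmetric space determined, among K\"ahler manifolds, by the spectrum of its Laplacian on functions? The answer is known to be yes in rank one. We treat the first case of higher rank, a product of two round two-spheres of curvatures $a\le b$. If $b\ne 2a$, and in particular for the Einstein metric, the product is determined among all compact K\"ahler orbifolds with isolated singularities. If $b>2a$, it is also determined among all almost K\"ahler manifolds. No assumption is made on the topology, the complex structure or the K\"ahler class. When $b=2a$, we show that any other isospectral K\"ahler orbifold with isolated singularities must be the smooth projective plane, with a metric of prescribed Calabi energy.
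\end{abstract}

\subjclass[2020]{Primary 58J53; Secondary 58J50, 53C55}
\keywords{Laplace spectrum, heat invariants, K\"ahler surfaces, orbifolds}

\maketitle

\section{Introduction}

Two compact Riemannian manifolds or orbifolds are \emph{isospectral} if their Laplacians on functions have the same eigenvalues, with the same multiplicities. A long-standing question asks whether the most symmetric spaces can be recognized from this information. We consider its K\"ahler version: must a K\"ahler manifold isospectral to a compact Hermitian symmetric space be isometric to it?

The classical tools are the heat invariants \cite{BGM}. Tanno \cite{Ta} used them to recognize the Fubini--Study metric among K\"ahler manifolds of complex dimension at most six, and Liu and Xu \cite{LX} have recently removed the restriction on the dimension. Their proof recovers the cohomology of the unknown manifold from the periodicity of its geodesic flow, which is special to rank one. In higher rank, it is known that an isospectral set of compact symmetric spaces is finite \cite{GS}. It is also known that the Einstein condition can be heard if spectra on forms are given as well \cite{Pa}. With functions alone, the third heat invariant mixes curvature with characteristic numbers, and these are not known in advance. As far as we know, no Hermitian symmetric space of compact type and higher rank has been shown to be determined among all K\"ahler manifolds by its spectrum on functions.

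For $0<a\le b$, let $Q_{a,b}$ be the product of the round two-spheres of Gauss curvatures $a$ and $b$. These spaces and $\C P^2$ are the Hermitian symmetric surfaces of compact type, and $Q_{a,a}$ is the complex quadric with its K\"ahler--Einstein metric. We prove the following (see \S\ref{sec:main}).

\begin{maintheorem}\label{thm:1}
Let $M$ be a compact K\"ahler orbifold with at most isolated singularities which is isospectral to $Q_{a,b}$. Then $M$ is smooth. If $b\neq 2a$, then $M$ is holomorphically isometric to $Q_{a,b}$. If $b=2a$, the same conclusion holds unless $M$ is biholomorphic to $\C P^2$.
\end{maintheorem}

We have not been able to exclude the last possibility (cf.\ Remark~\ref{rmk:2}), and the question remains open in higher dimensions. On the other hand, integrability of the complex structure can often be dropped.

\begin{maintheorem}\label{thm:2}
Let $M$ be a compact almost K\"ahler manifold isospectral to $Q_{a,b}$. If $b>2a$, or if $M$ is not diffeomorphic to $\C P^2$, then $M$ is K\"ahler and holomorphically isometric to $Q_{a,b}$.
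\end{maintheorem}

The proofs combine the first three heat invariants into a single number $\dd$. Once the sign of the total scalar curvature has been used to show that $b^+=1$, this number becomes a sum of nonnegative terms. They measure the failure of the metric to be K\"ahler of constant scalar curvature, the Betti numbers $b_1$ and $b^-$, and the singularities. Every $Q_{a,b}$ has $\dd=7$, which is small enough to determine the terms one at a time. For K\"ahler orbifold surfaces, the expression of the third heat invariant through the Calabi energy and characteristic numbers appears in work of Abreu, Dryden, Freitas and Godinho \cite{ADFG} on weighted projective planes. We use a Riemannian form of it, together with an estimate for the self-dual Weyl curvature found in LeBrun's paper \cite{Le}.

Section~\ref{sec:prelim} contains the background on four-dimensional orbifolds and almost K\"ahler metrics. In \S\ref{sec:top} we collect the consequences of positive total scalar curvature. The invariant $\dd$ is defined and decomposed in \S\ref{sec:heat}, and the theorems are proved in \S\ref{sec:main}.

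\section{Preliminaries}\label{sec:prelim}

\subsection{Orbifolds and characteristic numbers}
Let $M$ be a closed, connected, oriented Riemannian four-orbifold whose singular set $\Sigma$ is finite, possibly empty. Near $p\in\Sigma$ it is modeled on $\R^4/\Gamma_p$, where $\Gamma_p\subset SO(4)$ is a nontrivial finite group acting freely away from the origin. In a suitable oriented orthonormal basis, an element $\gamma\ne1$ of $\Gamma_p$ rotates two orthogonal planes through angles $2\alpha_\gamma$ and $2\beta_\gamma$, with $\alpha_\gamma,\beta_\gamma\in(0,\pi)$.

We write $V$ for the volume, $\tau$ for the scalar curvature and $\bar\tau$ for its mean value. The traceless Ricci tensor is $\Ric_0$, and $W^\pm$ are the two halves of the Weyl tensor, with their norms as endomorphisms of $\Lambda^\pm$. The full tensor norms of the Riemann and Ricci tensors are then
\begin{equation}\label{eq:norms}
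|R|^2=4|W^+|^2+4|W^-|^2+2|\Ric_0|^2+\frac{\tau^2}{6},\qquad
|\Ric|^2=|\Ric_0|^2+\frac{\tau^2}{4}.
\end{equation}
All integrals are taken with respect to the Riemannian volume.

Let $e=2-2b_1+b^++b^-$ and $\sigma=b^+-b^-$ be the Euler characteristic and signature of the underlying space. The Gauss--Bonnet theorem of Satake \cite{Sa} and the signature theorem of Kawasaki \cite{Ka} read
\begin{align}
\frac1{8\pi^2}\int_M\Big(|W^+|^2+|W^-|^2+\frac{\tau^2}{24}-\frac{|\Ric_0|^2}{2}\Big)
&=e-\sum_{p\in\Sigma}\Big(1-\frac1{|\Gamma_p|}\Big),\label{eq:GB}\\
\frac1{12\pi^2}\int_M\big(|W^+|^2-|W^-|^2\big)
&=\sigma+\sum_{p\in\Sigma}\frac1{|\Gamma_p|}\sum_{\gamma\ne1}\cot\alpha_\gamma\cot\beta_\gamma.\label{eq:sig}
\end{align}

\subsection{Almost K\"ahler metrics}
A metric is \emph{almost K\"ahler} if it comes with an orthogonal almost complex structure whose fundamental form $\omega$ is closed. We orient $M$ by $\omega^2$. Then $\omega$ is self-dual and harmonic, $|\omega|^2=2$, and $V=\frac12[\omega]^2$. The structure is K\"ahler exactly when $\nabla\omega=0$. Blair's formula \cite{Bl} (see also \cite{Le}) states that
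\begin{equation}\label{eq:Blair}
\int_M\Big(\tau+\frac12|\nabla\omega|^2\Big)=4\pi\,c_1\cdot[\omega].
\end{equation}
On a K\"ahler orbifold this is the usual Chern--Weil formula for the total scalar curvature.

The following estimate is contained in \cite{Le}. We include its short proof.

\begin{lemma}\label{lem:W}
If $M$ is almost K\"ahler and $\bar\tau>0$, then
\begin{equation}\label{eq:E}
\mathcal E:=\frac1{16\pi^2}\Big(5\int_M(\tau-\bar\tau)^2+24\int_M|W^+|^2-\bar\tau^2V\Big)
\end{equation}
is nonnegative. It vanishes if and only if $M$ is K\"ahler with constant scalar curvature. For every K\"ahler metric,
\begin{equation}\label{eq:EK}
\mathcal E=\frac{3}{8\pi^2}\int_M(\tau-\bar\tau)^2.
\end{equation}
\end{lemma}

\begin{proof}
The Weitzenb\"ock formula for the self-dual harmonic form $\omega$ is
\[
\nabla^*\nabla\omega-2W^+(\omega)+\frac\tau3\,\omega=0.
\]
Taking the inner product with $\omega$, whose length is constant, gives
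\[
\kappa:=3W^+(\omega,\omega)=\tau+\frac32|\nabla\omega|^2.
\]
In an orthonormal basis of $\Lambda^+$ containing $\omega/\sqrt2$, the traceless symmetric $3\times3$ matrix $W^+$ has a diagonal entry equal to $\kappa/6$. The other two diagonal entries add up to $-\kappa/6$, so $|W^+|^2\ge\frac32(\kappa/6)^2=\kappa^2/24$. Since $\int_M\kappa\ge\bar\tau V>0$, we obtain
\[
24\int_M|W^+|^2\ge\int_M\kappa^2\ge\frac1V\Big(\int_M\kappa\Big)^2\ge\bar\tau^2V.
\]
Hence $\mathcal E\ge0$, and equality forces $\tau=\bar\tau$ and $\nabla\omega=0$. A K\"ahler metric satisfies $24|W^+|^2=\tau^2$ pointwise \cite{Be}. This gives \eqref{eq:EK}, and with it the converse.
\end{proof}

\section{Surfaces of positive total scalar curvature}\label{sec:top}

We call a closed connected four-dimensional $M$ \emph{admissible} if $\bar\tau>0$ and $M$ is either a K\"ahler orbifold with at most isolated singularities or a smooth almost K\"ahler manifold. By \eqref{eq:Blair}, an admissible $M$ satisfies $c_1\cdot[\omega]>0$.

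\begin{lemma}\label{lem:betti}
If $M$ is admissible, then $b^+=1$ and $b_1$ is even.
\end{lemma}

\begin{proof}
Suppose first that $M$ is a K\"ahler orbifold. The zero divisor of a nonzero holomorphic two-form would have area $-c_1\cdot[\omega]<0$, so $h^{2,0}=0$. The Hodge decomposition, which holds for orbifolds \cite{Ba}, gives $b^+=1+2h^{2,0}=1$ and $b_1=2h^{1,0}$.

In the almost K\"ahler case we use the theorem of Liu \cite{Li} and Ohta--Ono \cite{OO}: a closed symplectic four-manifold with $c_1\cdot[\omega]>0$ is rational or ruled. That is, it is orientedly diffeomorphic to $\C P^2$ or to an $S^2$-bundle over a closed oriented surface, blown up at $k\ge0$ points. These manifolds have $b^+=1$ and even $b_1$.
\end{proof}

\begin{lemma}\label{lem:small}
Let $M$ be admissible and smooth, with $b_1=0$.
\begin{enumerate}
\item If $b^-=0$, then $M$ is diffeomorphic to $\C P^2$ and $\bar\tau^2V\le288\pi^2$. Equality holds if and only if $M$ is K\"ahler, in which case $M$ is biholomorphic to $\C P^2$.
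\item If $b^-=1$ and $M$ is K\"ahler with constant scalar curvature, then $M$ is holomorphically isometric to $Q_{a',b'}$ for some $0<a'\le b'$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $M$ is K\"ahler, the inequality $c_1\cdot[\omega]>0$ makes all its plurigenera vanish. In particular $h^{2,0}=0$, so $M$ is projective. Since $b_1=0$, it is rational by Castelnuovo's criterion. The only rational surface with $b_2=1$ is $\C P^2$, and those with $b_2=2$ are the Hirzebruch surfaces $\mathbb F_k$, $k\ge0$ (see \cite{BHPV}).

(1) The diffeomorphism type follows from the list in the proof of Lemma~\ref{lem:betti}. As $b_2=1$, the classes $c_1$ and $[\omega]$ are proportional, and $c_1^2=2e+3\sigma=9$. By \eqref{eq:Blair},
\[
\bar\tau^2V=\frac1V\Big(\int_M\tau\Big)^2\le32\pi^2\,\frac{(c_1\cdot[\omega])^2}{[\omega]^2}=32\pi^2c_1^2=288\pi^2,
\]
with equality exactly when $\nabla\omega=0$.

(2) By the Matsushima--Lichnerowicz theorem \cite[Chapter~2]{Be}, on a compact K\"ahler manifold with constant scalar curvature and $b_1=0$, the Lie algebra of holomorphic vector fields is the complexification of the algebra of Killing fields. In particular it is reductive. This excludes $\mathbb F_k$ for $k\ge1$, so $M=\C P^1\times\C P^1$. By the same theorem, the identity component of the isometry group is a compact real form of $PSL(2,\C)\times PSL(2,\C)$. After applying an automorphism, we may therefore assume that the metric is invariant under the standard $SO(3)\times SO(3)$. The tangent planes of the two factors are inequivalent irreducible real representations of the isotropy group $SO(2)\times SO(2)$. Hence the metric is a product of round metrics.
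\end{proof}

\section{Heat invariants}\label{sec:heat}

Let $0=\lambda_0<\lambda_1\le\cdots$ be the spectrum of a four-orbifold $M$ as in \S\ref{sec:prelim}. By the work of Donnelly \cite{Do} and Dryden, Gordon, Greenwald and Webb \cite{DGGW},
\[
\sum_je^{-t\lambda_j}=\frac{V}{16\pi^2t^2}+\frac{\bar\tau V}{96\pi^2t}+\mathfrak a+O(t)
\qquad\text{as }t\to0^+,
\]
where
\begin{equation}\label{eq:a}
\mathfrak a=\frac1{5760\pi^2}\int_M\big(5\tau^2-2|\Ric|^2+2|R|^2\big)
+\sum_{p\in\Sigma}\frac1{|\Gamma_p|}\sum_{\gamma\ne1}\frac1{16\sin^2\alpha_\gamma\sin^2\beta_\gamma}.
\end{equation}
Thus the spectrum determines $V$, $\bar\tau$ and the scale-invariant number
\begin{equation}\label{eq:d}
\dd:=360\,\mathfrak a-\frac{3}{8\pi^2}\,\bar\tau^2V+15.
\end{equation}

\begin{proposition}\label{prop:d}
If $M$ is admissible, then
\begin{equation}\label{eq:main}
\dd=\mathcal E+4b_1+7b^-+\sum_{p\in\Sigma}\varepsilon_p,
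\end{equation}
where $\mathcal E\ge0$ is given by \eqref{eq:E}, and where
\[
\varepsilon_p\ge\frac{49}{2}\Big(1-\frac1{|\Gamma_p|}\Big)\ge\frac{49}4
\]
for every singular point $p$.
\end{proposition}

\begin{proof}
By \eqref{eq:norms}, the integrand in \eqref{eq:a} equals
\[
\frac{29}6\tau^2+2|\Ric_0|^2+8|W^+|^2+8|W^-|^2.
\]
This can be rewritten as
\[
5\tau^2+24|W^+|^2
-4\Big(|W^+|^2+|W^-|^2+\frac{\tau^2}{24}-\frac{|\Ric_0|^2}2\Big)
-12\big(|W^+|^2-|W^-|^2\big).
\]
Using \eqref{eq:GB} and \eqref{eq:sig}, we find
\begin{equation}\label{eq:360}
360\,\mathfrak a=\frac1{16\pi^2}\int_M\big(5\tau^2+24|W^+|^2\big)-2e-9\sigma+\sum_{p\in\Sigma}\varepsilon_p,
\end{equation}
with
\begin{equation}\label{eq:eps}
\varepsilon_p=\frac1{|\Gamma_p|}\sum_{\gamma\ne1}
\Big(\frac{45}{2\sin^2\alpha_\gamma\sin^2\beta_\gamma}+2-9\cot\alpha_\gamma\cot\beta_\gamma\Big).
\end{equation}
Since $\int_M\tau^2=\int_M(\tau-\bar\tau)^2+\bar\tau^2V$, the first term on the right of \eqref{eq:360} is $\mathcal E+\frac3{8\pi^2}\bar\tau^2V$. Lemma~\ref{lem:betti} gives $b^+=1$, so
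\[
-2e-9\sigma=-2(3-2b_1+b^-)-9(1-b^-)=-15+4b_1+7b^-.
\]
This proves \eqref{eq:main}, and $\mathcal E\ge0$ by Lemma~\ref{lem:W}.

It remains to estimate \eqref{eq:eps}. For $\gamma\ne1$ put $u=(\sin\alpha_\gamma\sin\beta_\gamma)^{-1}\ge1$. The inequality $\cos(\alpha_\gamma-\beta_\gamma)\le1$ gives $\cot\alpha_\gamma\cot\beta_\gamma\le u-1$. The summand corresponding to $\gamma$ is therefore at least
\[
\frac{45}2u^2+2-9(u-1).
\]
This expression is increasing for $u\ge1$ and equals $49/2$ at $u=1$. There are $|\Gamma_p|-1$ summands and $|\Gamma_p|\ge2$, so the bounds follow.
\end{proof}

\begin{example}\label{ex:Q}
The surface $Q_{a,b}$ is K\"ahler with constant scalar curvature, $b_1=0$ and $b^-=1$. Hence
\begin{equation}\label{eq:Q}
V=\frac{16\pi^2}{ab},\qquad \bar\tau=2(a+b),\qquad \dd=7.
\end{equation}
The last value can also be checked directly. The heat trace of the round two-sphere of curvature $a$ is $\frac1{at}+\frac13+\frac{at}{15}+O(t^2)$. For the product this gives $\mathfrak a=\frac19+\frac1{15}\big(\frac ab+\frac ba\big)$, and so
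\[
\dd=40+24\Big(\frac ab+\frac ba\Big)-24\,\frac{(a+b)^2}{ab}+15=7.
\]
\end{example}

\section{Hearing the product and the singularities}\label{sec:main}

\subsection{Proof of Theorems \ref{thm:1} and \ref{thm:2}}
Let $M$ be as in either theorem. It is connected, because $0$ is a simple eigenvalue, and it has real dimension four by Weyl's law. Its volume, its mean scalar curvature and its invariant $\dd$ are given by \eqref{eq:Q}. In particular $M$ is admissible, and Proposition~\ref{prop:d} yields
\[
\mathcal E+4b_1+7b^-+\sum_{p\in\Sigma}\varepsilon_p=7,
\]
with every term nonnegative. A singular point would contribute at least $49/4>7$, so $M$ is smooth. By Lemma~\ref{lem:betti}, a nonzero $b_1$ would contribute at least $8$, so $b_1=0$. Two cases remain.

\emph{Case 1: $b^-=1$ and $\mathcal E=0$.} By Lemma~\ref{lem:W}, $M$ is K\"ahler with constant scalar curvature. By Lemma~\ref{lem:small}(2), it is holomorphically isometric to some $Q_{a',b'}$. Comparing volumes and scalar curvatures gives $a'b'=ab$ and $a'+b'=a+b$. Thus $(a',b')=(a,b)$.

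\emph{Case 2: $b^-=0$ and $\mathcal E=7$.} By Lemma~\ref{lem:small}(1), $M$ is diffeomorphic to $\C P^2$ and
\[
0\ge\bar\tau^2V-288\pi^2=64\pi^2\,\frac{(a+b)^2}{ab}-288\pi^2=\frac{32\pi^2}{ab}\,(2b-a)(b-2a).
\]
Since $2b-a>0$, we conclude that $b\le2a$. This case therefore cannot occur under either hypothesis of Theorem~\ref{thm:2}, and that theorem is proved. If $M$ is K\"ahler, then equality holds above, so $b=2a$ and $M$ is biholomorphic to $\C P^2$. This proves Theorem~\ref{thm:1}. \qed

\begin{remark}\label{rmk:2}
By \eqref{eq:EK}, a K\"ahler metric on $\C P^2$ isospectral to $Q_{a,2a}$ would satisfy
\[
\int_M(\tau-\bar\tau)^2=\frac{56\pi^2}{3}.
\]
Conversely, any K\"ahler metric on $\C P^2$ with this property and with volume $8\pi^2/a^2$ has the same first three heat invariants as $Q_{a,2a}$. Excluding it requires further spectral information.
\end{remark}

\subsection{Hearing singularities}
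The decomposition \eqref{eq:main} also applies when no symmetric model is present.

\begin{theorem}\label{thm:3}
Let $M$ be a compact connected K\"ahler orbifold surface with at most isolated singularities and positive total scalar curvature. Then $M$ has at most $4\dd/49$ singular points. In particular, $M$ is smooth if it is isospectral to
\begin{enumerate}
\item a K\"ahler metric on $\C P^2$ with $\int(\tau-\bar\tau)^2<98\pi^2/3$, or
\item a K\"ahler metric on a Hirzebruch surface with $\int(\tau-\bar\tau)^2<14\pi^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first assertion is immediate from Proposition~\ref{prop:d}. By \eqref{eq:EK} and \eqref{eq:main}, a metric as in (1) has $\dd<\frac38\cdot\frac{98}3=\frac{49}4$, and a metric as in (2) has $\dd<7+\frac38\cdot14=\frac{49}4$. Since $\dd$ is a spectral invariant, $M$ has no singular point.
\end{proof}

\end{document}
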